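\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{result}{Result}[section]

\title{Large Deviations at All Scales for Unbounded Additive Functionals\\ of the $P(\Phi)$ Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

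\begin{document}
\maketitle

\begin{abstract}
We study the Langevin dynamics of the $P(\Phi)_d$ field for $d=1,2$: a reaction--diffusion equation driven by space-time white noise, with a confining polynomial drift of degree $\kappa\ge3$. For the time integral of a Wick polynomial of degree $p>2\kappa$, on any fixed torus and at any coupling, we find the sharp logarithmic asymptotics of the upper tail at every level beyond the central limit scale. A first-order transition separates a Gaussian regime from a regime with sub-linear speed $t^\gamma$. The exponent $\gamma$ is explicit and depends on the dimension; for $\Phi^4_2$ it equals $2/(p-4)$. The constant in the rate is given by a scale-invariant variational problem and does not depend on the volume, the lower-order terms or the renormalization convention. We also prove the large deviations principle in the thermodynamic limit under a uniform log-Sobolev inequality, hence throughout the high-temperature phase of $\Phi^4_2$. A large deviation is shown to condense in one space-time box whose diameter tends to zero.

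\medskip\noindent
\emph{MSC:} Primary 60F10; secondary 60H15, 60H17.\\
\emph{Keywords:} Large deviations, stochastic quantization, heavy tails, condensation.
\end{abstract}

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV} describes the deviations of time averages of an ergodic Markov process at a speed that is linear in time. It extends to unbounded observables that are dominated by a suitable Lyapunov function \cite{KM,FS}. For observables that grow faster, its rate function can vanish on a half-line, and then it does not even identify the order of the probability.

Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} showed what happens instead for a scalar diffusion with drift $-\mathrm{sgn}(x)|x|^\kappa$, $0<\kappa\le1$. If $p>2\kappa$, then upper deviations of the time average of $|X|^p$ have speed $t^{(\kappa+1)/(p+1-\kappa)}$, the cost of one large excursion. They also predicted this behavior for super-linear drifts. Their proof uses returns to the origin and comparison of scalar diffusions.

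In this paper, we solve the corresponding problem for Langevin diffusions with infinitely many interacting degrees of freedom. We consider
\begin{equation}\label{spde}
\partial_sX=(\Delta-1)X-\wick{U'(X)}+\sqrt2\,\xi
\end{equation}
on a torus of dimension $d\in\{1,2\}$, where $\xi$ is space-time white noise and $U'$ is a polynomial of odd degree $\kappa\ge3$. For $d=1$ this includes the stochastic Allen--Cahn equation. For $d=2$ it is the stochastic quantization equation of the $P(\Phi)_2$ quantum field; the solution is a distribution, and the colons denote Wick renormalization. The observable is the spatial integral of a Wick polynomial of degree $p>2\kappa$.

Specifically, we prove that its integral over $t$ units of time exceeds the stationary mean by $x$ with probability
\[
\exp\Big(-(1+o(1))\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma^2t}+\V y^\gamma\Big\}\Big),
\qquad \gamma=\frac{2\kappa-D}{p-D},\quad D=\frac{(d+2)(\kappa-1)}2,
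\]
for all $x\gg\sqrt t$ and uniformly in the initial state (Theorem~\ref{thm1}). The noise is not small, and $U$ need not be convex. Formally setting $d=0$ gives the exponent of \cite{BBLZ}. We then let the torus grow and obtain a large deviations principle (LDP) for space-time averages, together with a condensation theorem (Theorem~\ref{thm2}).

The exponent has the following explanation. At height $A$, the drift acts on the time scale $A^{-(\kappa-1)}$, during which heat spreads over a distance $A^{-(\kappa-1)/2}$. A spike with these dimensions has space-time volume $A^{-D}$. It requires a force of size $A^\kappa$, so its cost is $A^{2\kappa-D}$, while it contributes $A^{p-D}$ to the functional. A contribution $y$ therefore costs $y^\gamma$. Since $\gamma<1$, one spike is cheaper than several. Gaussian fluctuations of the whole trajectory supply the remaining part $x-y$.

There are three obstacles to a proof. First, zooming in on the spike produces a singular equation with small noise on a domain that diverges in space and time, and the functional itself needs renormalization. Small-noise LDPs on a fixed domain, such as \cite{HW,CD}, do not cover this situation. We use Gaussian isoperimetry and a pathwise estimate that is uniform in the volume, the cutoff and the initial state. Second, the limiting variational problem has no mass term and is invariant under translations and dilations, so it is not compact. Third, there are no returns to a point from which to build independent cycles. We replace cycles by an averaging identity that reduces the upper bound to a martingale estimate without loss in either constant.

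Earlier work on sub-linear speeds for diffusions falls into two groups. In physics, Nickelsen and Touchette \cite{NT} found the anomalous speed for the Ornstein--Uhlenbeck process, Meerson \cite{Me} treated stationary Gaussian processes, and Smith \cite{Sm} predicted a first-order transition from the Gaussian regime. In probability, \cite{BBLZ} and Ferr\'e \cite{Fe} prove large deviations results for scalar diffusions. For independent summands, the transition goes back to Nagaev \cite{Na}; see also \cite{BKLP}. For stochastic PDEs, long-time LDPs are available at linear speed, for example \cite{Go}. A priori bounds for $\Phi^4_2$ give stretched exponential moments of the $p$-th Wick power with exponents below the Gaussian value $2/p$ \cite{BDW}. We are not aware of earlier work that identifies the exponent $\gamma$, or the rate, for \eqref{spde}.

The paper is organized as follows. Section~\ref{sec2} contains the model, the main results, four key lemmas and the deduction of the theorems from them. Section~\ref{sec3} treats the variational problem. Sections~\ref{sec4} and~\ref{sec5} prove the key lemmas. The appendices collect known results and two estimates for local norms.

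\section{Model Description and Main Results}\label{sec2}

\subsection{Model}

Let $d\in\{1,2\}$, $L\in\mathbb N$ and $\T=(\R/L\mathbb Z)^d$. We fix real polynomials $U$ and $f$ with
\[
U'(a)=\lambda a^\kappa+\text{lower-order terms},\qquad f(a)=a^p+\text{lower-order terms},
\]
where $\lambda>0$, $\kappa\ge3$ is odd and $p>2\kappa$. The lower-order coefficients may depend on $L$, provided that they stay bounded. This covers the usual conventions for Wick ordering. Throughout,
\[
D\triangleq\frac{(d+2)(\kappa-1)}2,\qquad \beta\triangleq\frac{\kappa-1}{p-D},\qquad \gamma\triangleq\frac{2\kappa-D}{p-D}\in(0,1).
\]

For $N$ a power of two, let $\Pi_N$ be the spatial Fourier multiplier with symbol $\chi_0(\cdot/N)$. Here $\chi_0$ is smooth and even, takes values in $[0,1]$, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. These operators are bounded on every $L^r(\T)$, uniformly in $N$ and $L$. Let $Z$ be the stationary solution of $\partial_sZ=(\Delta-1)Z+\sqrt2\xi$, and put $Z_N=\Pi_NZ$ and $c_N=\E Z_N(0,0)^2$. For a polynomial $P$, let $P_N$ be obtained by replacing each monomial with the monic Hermite polynomial of the same degree and variance $c_N$. Writing $Z_N^{:k:}$ for the $k$-th Hermite polynomial evaluated at $Z_N$, we have
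\begin{equation}\label{binom}
P_N(Z_N+v)=\sum_{k\ge0}\frac{P^{(k)}(v)}{k!}\,Z_N^{:k:}.
\end{equation}

The state space $\mathcal X$ is $C(\T)$ if $d=1$. If $d=2$, it is the closure of the smooth functions in a H\"older--Besov space of small negative order. The solution $X$ of \eqref{spde} started from $\phi\in\mathcal X$ is the limit of the solutions of
\begin{equation}\label{reg}
\partial_sX_N=(\Delta-1)X_N-(U')_N(X_N)+\sqrt2\,\Pi_N\xi,\qquad X_N(0)=\Pi_N\phi,
\end{equation}
and $\wick{f(X)}$ is the limit of $f_N(X_N)$; see Result~\ref{resSPDE}. We write $\P_\phi$ for the corresponding probability and $(\F_s)$ for the filtration of the noise. The process is reversible with respect to the $P(\Phi)_d$ measure $\mu=\mu_L$. If $d=1$, then $c_N$ converges and $\wick{f(X)}$ is an ordinary monic polynomial of $X$.

A \emph{box} is a product of a time interval and $d$ arcs. For a box $\B$ at positive times, let
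\[
F(\B)\triangleq\iint_\B\wick{f(X)},\qquad S(r,s)\triangleq F([r,s]\times\T)-m_LL^d(s-r),
\]
where the constant $m_L$ is defined by $\E_\mu F(\B)=m_L|\B|$. For $t\ge1$ we put
\[
\Lambda\triangleq[1,1+t]\times\T,\qquad \mathcal A(\Lambda)\triangleq F(\Lambda)/|\Lambda|.
\]
Starting at time $1$ allows statements that are uniform in $\phi$. It makes no difference for the stationary process.

Constants $C,c>0$ never depend on $\phi$, $N$ or $t$. They depend on $L$ only where $L$ is declared to be fixed.

\subsection{Main Results}

Define
\begin{equation}\label{defV}
\V\triangleq\inf\Big\{\frac14\iint(\partial_su-\Delta u+\lambda u^\kappa)^2:\ u\in C_c^\infty(\R\times\R^d),\ \iint|u|^p=1\Big\}.
\end{equation}
This number depends only on $(d,\kappa,\lambda,p)$, and $0<\V<\infty$ by Lemma~\ref{var1}.

\begin{theorem}\label{thm1}
Fix $L$. The limit $\sigma^2=\lim_{t\to\infty}t^{-1}\E_\mu S(1,1+t)^2$ exists in $(0,\infty)$. Let
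\[
\Psi(t,x)\triangleq\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma^2t}+\V y^\gamma\Big\}.
\]
If $t\to\infty$ and $x/\sqrt t\to\infty$, then, uniformly in $\phi\in\mathcal X$,
\[
\log\P_\phi\big(S(1,1+t)\ge x\big)=-(1+o(1))\,\Psi(t,x).
\]
\end{theorem}

The rate $\Psi$ is asymptotic to $x^2/(2\sigma^2t)$ when $x\ll t^{1/(2-\gamma)}$, and to $\V x^\gamma$ when $x\gg t^{1/(2-\gamma)}$. The point $y=0$ is a minimizer exactly when $x\le y/2+\V\sigma^2t\,y^{\gamma-1}$ for all $y>0$, that is, when
\[
x\le x_c\triangleq\frac{2-\gamma}{2-2\gamma}\big((2-2\gamma)\V\sigma^2t\big)^{1/(2-\gamma)}.
\]
At $x_c$ the minimizer jumps from $0$ to $(2-2\gamma)x_c/(2-\gamma)$. This is the first-order transition.

For the second theorem, let $L$ range over a set $\mathcal L\subset\mathbb N$ that satisfies the following condition.
\begin{itemize}
\item[(H)] Either $\mathcal L$ is finite, or there is a constant $C_{\rm LS}$ such that
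$\mathrm{Ent}_{\mu_L}(g^2)\le C_{\rm LS}\int\|\nabla g\|_{L^2(\T)}^2\,\mathrm d\mu_L$
for all $L\in\mathcal L$ and all smooth bounded cylinder functions $g$.
\end{itemize}
For $\Phi^4_2$, this inequality holds whenever the susceptibility is bounded, that is, in the entire high-temperature phase \cite{BD,BDW}. For $d=1$ it holds if the polynomial $\wick U$ is convex, by the Bakry--\'Emery criterion.

Let $\mathcal W_R$ be the supremum of $F(\B)/|\Lambda|$ over all boxes $\B\subset\Lambda$ with duration at most $R|\Lambda|^{-\beta}$ and spatial sides at most $R|\Lambda|^{-\beta/2}$.

\begin{theorem}\label{thm2}
Assume {\rm(H)}, and let $|\Lambda|=tL^d\to\infty$ in any way with $t\ge1$ and $L\in\mathcal L$.
\begin{itemize}
\item[$i$)] Under $\P_\mu$, the variables $\mathcal A(\Lambda)-m_L$ satisfy the LDP with speed $|\Lambda|^\gamma$. The rate function is $b\mapsto\V|b|^\gamma$, except that it is infinite for $b<0$ when $p$ is even.
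\item[$ii$)] For all $0<b'<b$ there is $R<\infty$ such that
\[
\P_\mu\big(\mathcal W_R>b'\ \big|\ \mathcal A(\Lambda)\ge m_L+b\big)\to1.
\]
\end{itemize}
\end{theorem}

Thus an excess proportional to the whole space-time volume is carried, up to an arbitrarily small fraction, by one box of vanishing diameter. For a cubic drift, $\gamma=3/(p-3)$ if $d=1$ and $\gamma=2/(p-4)$ if $d=2$. In higher dimensions, Wick powers of these degrees do not exist even for the free dynamics.

The condition $p>2\kappa$ is sharp; see Remark~\ref{sharp}. When $L\to\infty$, we do not treat deviations of order smaller than $|\Lambda|$, nor phase coexistence.

\subsection{Methodology}

By Gaussian isoperimetry, outside an event of probability $e^{-a}$ the noise is the sum of a typical realization and a function $h$ with $\frac12\|h\|_{L^2}^2\le a$. This way of estimating Wiener functionals is due to Borell and Ledoux \cite{Bo,Le}; see also \cite{FO}. We compare the shifted solution with the deterministic solution of
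\[
\partial_su-\Delta u+\lambda u^\kappa=\sqrt2\,h.
\]
The main estimate states that $F(\B)$ equals $\iint_\B u^p$ up to a lower-order error, simultaneously for all $h$ and all boxes. It adapts the energy method of \cite{MW,TW} to the difference $X-Z-u$. The difference turns out to be bounded in $L^{p+1/2}$ in terms of only the $L^p$ norm of $u$. This gain makes the error small. It also lets us split the functional, in the manner of Brezis and Lieb \cite{BL}, into $\iint u^p$ and the integral of a bounded observable.

For deviations much smaller than $t$, we cut time into long blocks separated by unit gaps. After a gap, the tail of a block is controlled uniformly in the past. The gaps cannot simply be neglected, since the spike may lie in one of them. Averaging over their possible positions removes this difficulty.

\subsection{Key Lemmas and the Proofs of the Main Results}

\subsubsection{Tail asymptotics in a space-time window}

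The first two lemmas hold for all $L$ and do not require (H).

\begin{lemma}\label{key}
For each $\eps\in(0,\V)$ there is $C_\eps$ such that the following holds for all $L$, $t\ge1$, $\phi\in\mathcal X$ and $y\ge C_\eps|\Lambda|$.
\begin{itemize}
\item[$i$)] $\P_\phi\big(\sup_{\B\subset\Lambda}|F(\B)|\ge y\big)\le e^{-(\V-\eps)y^\gamma}$.
\item[$ii$)] If $E\in\F_1$ and $\P_\phi(E)\ge3/4$, then $\P_\phi\big(E\cap\{F(\Lambda)\ge y\}\big)\ge e^{-(\V+\eps)y^\gamma}$.
\end{itemize}
\end{lemma}

For events $E$ that depend on $\eps$ and $\Lambda$, write
\[
\overline{\mathrm r}(E)\triangleq\limsup_{\eps\downarrow0}\ \limsup_{|\Lambda|\to\infty}\ \sup_\phi\,|\Lambda|^{-\gamma}\log\P_\phi(E),
\]
and define $\underline{\mathrm r}(E)$ in the same way with lower limits and an infimum.

\begin{lemma}\label{bulk}
For each $\eps>0$ there are a cutoff $n$, independent of $L$, and a smooth function $G:\R\to\R$, bounded and Lipschitz uniformly in $L$, such that
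\[
\cR_\eps\triangleq\mathcal A(\Lambda)-\frac1{|\Lambda|}\iint_\Lambda G(\Pi_nX)
\]
has the following properties for all $0<b'<b$.
\begin{itemize}
\item[$i$)] $\E_\phi|\cR_\eps|\le C\eps$.
\item[$ii$)] $\overline{\mathrm r}(\cR_\eps\ge b)=\underline{\mathrm r}(\cR_\eps\ge b)=-\V b^\gamma$. If $p$ is even, then $\overline{\mathrm r}(\cR_\eps\le-b)=-\infty$.
\item[$iii$)] There are $R<\infty$ and $\delta>0$ with $\overline{\mathrm r}(\cR_\eps\ge b-\delta,\ \mathcal W_R\le b')<-\V b^\gamma$.
\end{itemize}
\end{lemma}

\subsubsection{Mixing and a martingale estimate}

\begin{lemma}\label{mix}
Fix $L$. The following statements hold uniformly in $\phi$.
\begin{itemize}
\item[$i$)] $\|\P_\phi(X(r)\in\cdot)-\mu\|_{\rm TV}\le Ce^{-cr}$ and $|\E_\phi S(r,s)|\le Ce^{-cr}$ for $1\le r\le s$.
\item[$ii$)] For some $\sigma\in(0,\infty)$, we have $t^{-1}\E_\phi S(1,t)^2\to\sigma^2$ and $S(1,t)/\sqrt t\Rightarrow N(0,\sigma^2)$ as $t\to\infty$.
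\end{itemize}
\end{lemma}

The last lemma is a martingale form of the upper bound in \cite{Na,BKLP}.

\begin{lemma}\label{mart}
Fix $\varsigma,\V_1,C_1>0$. Let $M_1,\dots,M_n$ be martingale differences. Suppose that, given the past, each $M_k$ has second moment at most $\varsigma^2$, and $|M_k|\ge y$ has probability at most $C_1e^{-\V_1y^\gamma}$ for all $y\ge0$. If $n\to\infty$ and $x/\sqrt n\to\infty$, then, uniformly over such sequences,
\[
\log\P\Big(\sum_{k=1}^nM_k\ge x\Big)\le-(1-o(1))\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\varsigma^2n}+\V_1y^\gamma\Big\}.
\]
\end{lemma}

\subsubsection{Proofs of the main results}

We use two elementary properties of $\Psi$. It is comparable to $\min\{x^2/t,x^\gamma\}$, so it tends to infinity in Theorem~\ref{thm1}. Also, multiplying $x$, $\sigma^2t$ and $\V$ by factors $1+O(\eps)$ multiplies $\Psi$ by $1+O(\eps)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
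The assertion about $\sigma$ follows from Lemma~\ref{mix}.

\emph{Upper bound.} Fix $\eps>0$ and an integer $\ell\ge1/\eps$. For $0\le i<\ell$, let $S^{(i)}$ be the centered integral over $[1,1+t]$ with the gaps $[i+k\ell,i+k\ell+1]$, $k\in\mathbb Z$, removed. Almost every time belongs to a gap for exactly one $i$. Hence $\sum_iS^{(i)}=(\ell-1)S(1,1+t)$, and
\begin{equation}\label{pigeon}
\P_\phi\big(S(1,1+t)\ge x\big)\le\sum_{i=0}^{\ell-1}\P_\phi\big(S^{(i)}\ge(1-\eps)x\big).
\end{equation}

Fix $i$. Let $0=t_0<t_1<\dots<t_n=1+t$, where $t_1,\dots,t_{n-1}$ are the points of $i+\ell\mathbb Z$ in $(0,1+t)$. Then $n=t/\ell+O(1)$ and $S^{(i)}=\sum_kB_k$, where $B_k=S(t_{k-1}+1,t_k)$, with $B_k=0$ if this interval is empty. Put
\[
R_k=\E_\phi\Big[\sum_{j>k}B_j\,\Big|\,\F_{t_k}\Big],\qquad M_k=B_k+R_k-R_{k-1}.
\]
By the Markov property and Lemma~\ref{mix}~$i$), we have $|R_k|\le C_0$ with $C_0$ independent of $\ell$. The $M_k$ are martingale differences with sum $S^{(i)}-R_0$. By Lemma~\ref{mix}~$ii$), their conditional second moments are at most
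\[
\Big(\sup_{\phi,\ 1\le s\le\ell}\big(\E_\phi S(1,s)^2\big)^{1/2}+2C_0\Big)^2\le(1+\eps)\sigma^2\ell
\]
if $\ell$ is large. We fix such an $\ell$. Lemma~\ref{key}~$i$) bounds their conditional tails by $C_1e^{-(\V-\eps)y^\gamma}$. By Lemma~\ref{mart}, each term in \eqref{pigeon} is eventually at most $\exp(-(1-C\eps)\Psi)$. Now let $\eps\downarrow0$.

\emph{Lower bound.} Let $y$ attain the minimum in $\Psi$, and put $a=x-y$. Comparison with the choice $y=x$ gives $a^2/(2\sigma^2t)\le\V a^\gamma$, so $a=o(t)$. Set
\[
a'=a+\sqrt t\,\min\{\Psi,t\}^{1/4},\qquad y'=y+\Psi^{1/2}.
\]
Then $\sqrt t\ll a'\ll t$, $y'\to\infty$, and $(a')^2/(2\sigma^2t)+\V(y')^\gamma=(1+o(1))\Psi$.

Fix a large number $q$, and let $\pi_q$ be the probability that a standard normal variable exceeds $q+1$. Define
\[
m=\Big\lceil\frac{(a')^2}{q^2\sigma^2(t-1)}\Big\rceil,\qquad\ell=\frac{t-1}m,\qquad t_k=k\ell.
\]
Then $m,\ell\to\infty$ and $mq\sigma\sqrt\ell\ge a'$. For $0\le k<m$, consider the events
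\begin{gather*}
E_k=\{S(t_k+1,t_{k+1})\ge q\sigma\sqrt\ell+K\},\qquad G_{k+1}=\{S(t_{k+1},t_{k+1}+1)\ge-K\},\\
H_{k+1}=\{\P_\phi(G_{k+1}^c\mid\F_{t_{k+1}})\le\pi_q/4\},
\end{gather*}
and let $G_0$ and $H_0$ be the sure event.

By Lemma~\ref{key}~$i$) and the Markov property at time $t_{k+1}-1$, we can fix $K$ so that $\P_\phi(G_{k+1}^c\mid\F_{t_k})\le\pi_q^2/16$. Markov's inequality gives $\P_\phi(H_{k+1}^c\mid\F_{t_k})\le\pi_q/4$. By Lemma~\ref{mix}~$ii$), eventually $\P_\phi(E_k\mid\F_{t_k})\ge\pi_q$. Therefore
\[
\P_\phi(G_k\cap E_k\cap H_{k+1}\mid\F_{t_k})\ge\pi_q/2\qquad\text{on }H_k.
\]
On $H_m$, we freeze the noise before time $t_m=t-1$ and apply Lemma~\ref{key}~$ii$) to the restarted process, with $E=G_m$. This gives
\[
\P_\phi\big(G_m\cap\{S(t,t+1)\ge y'\}\mid\F_{t_m}\big)\ge e^{-(\V+o(1))(y')^\gamma}.
\]
On the intersection of all these events, $S(1,1+t)\ge a'+y'\ge x$. Hence
\[
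\log\P_\phi\big(S(1,1+t)\ge x\big)\ge-m\log(2/\pi_q)-(\V+o(1))(y')^\gamma.
\]
Since $\log(2/\pi_q)\sim q^2/2$ as $q\to\infty$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\eps$, and take $n$ and $G$ from Lemma~\ref{bulk}. Let $\Gamma(\phi)$ be $\int_\T G(\Pi_n\phi)$ minus its mean under $\mu$. We claim that, for large $|\Lambda|$,
\begin{equation}\label{conc}
\P_\mu\Big(\Big|\int_1^{1+t}\Gamma(X(s))\,\mathrm ds\Big|>\eps|\Lambda|\Big)\le2e^{-c_\eps|\Lambda|}.
\end{equation}
If $\mathcal L$ is finite, then Lemma~\ref{mix}~$i$) shows that the Doob martingale of the integral, sampled at integer times, has bounded increments. Azuma's inequality gives \eqref{conc}.

Suppose instead that the log-Sobolev inequality holds. Since $\|\nabla\Gamma\|^2\le C_\eps L^d$, Herbst's argument gives $\log\mu(e^{a\Gamma})\le C_\eps a^2L^d$ for all real $a$. If $\mu(g^2)=1$, the entropy inequality then yields
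\[
a\,\mu(\Gamma g^2)\le C_{\rm LS}^{-1}\big(\mathrm{Ent}_\mu(g^2)+\log\mu(e^{C_{\rm LS}a\Gamma})\big)\le\mu(\|\nabla g\|^2)+C_\eps a^2L^d.
\]
By Result~\ref{resFK}, $\E_\mu\exp(a\int_1^{1+t}\Gamma(X(s))\,\mathrm ds)\le\exp(C_\eps a^2|\Lambda|)$. This also gives \eqref{conc}.

By \eqref{conc} and Lemma~\ref{bulk}~$i$), we have $|\mathcal A(\Lambda)-m_L-\cR_\eps|\le C\eps$ outside an event that is negligible at speed $|\Lambda|^\gamma$. Lemma~\ref{bulk}~$ii$) therefore gives
\begin{equation}\label{tail}
|\Lambda|^{-\gamma}\log\P_\mu\big(\mathcal A(\Lambda)\ge m_L+b\big)\to-\V b^\gamma,\qquad b>0.
\end{equation}
For even $p$, it also shows that lower deviations are negligible at this speed. For odd $p$, the lower tail follows by applying \eqref{tail} to $-X$, with the polynomials $U(-\,\cdot)$ and $-f(-\,\cdot)$. As $\V b^\gamma$ is continuous and strictly increasing, these tail asymptotics imply the LDP. Part $ii$) follows by dividing the bound in Lemma~\ref{bulk}~$iii$) by the probability in \eqref{tail}.
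\end{proof}

\section{Variational Properties of $\V$}\label{sec3}

In this section, $u$ is defined for all real times, on $\R^d$ or on a torus of side at least $1$, and $u$, $\partial_su$ and $\nabla^2u$ are locally square integrable. Put
\[
j(u)\triangleq(\partial_su)^2+|\nabla^2u|^2+2\lambda\kappa u^{\kappa-1}|\nabla u|^2+\lambda^2u^{2\kappa},\qquad J(u)\triangleq\frac14\iint j(u).
\]
Each term of $j$ is a square, since $\kappa$ is odd. For $u$ periodic or compactly supported in space, integration by parts gives
\begin{equation}\label{energy}
\int(\partial_su-\Delta u+\lambda u^\kappa)^2=\int j(u)+\frac{\mathrm d}{\mathrm ds}\int\Big(|\nabla u|^2+\frac{2\lambda}{\kappa+1}u^{\kappa+1}\Big).
\end{equation}
In particular, the functional in \eqref{defV} equals $J$ on $C_c^\infty$. For $u_A(s,z)=Au(A^{\kappa-1}s,A^{(\kappa-1)/2}z)$ we have
\begin{equation}\label{scale}
J(u_A)=A^{2\kappa-D}J(u),\qquad\iint|u_A|^p=A^{p-D}\iint|u|^p.
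\end{equation}

A \emph{cell} is the product of a unit time interval and a cube with side in $[1,2]$. Because $d\le2$, the space with norm $\|u\|_2+\|\partial_su\|_2+\|\nabla^2u\|_2$ on a cell $\mathcal C$ embeds in $L^r(\mathcal C)$ for all $r<\infty$ \cite[Chapter~II, Lemma~3.3]{LSU}. The embedding is compact, by Rellich's theorem and interpolation. Thus, if $J(u)\le J_0$, then
\begin{equation}\label{cell}
\iint_{\mathcal C}|u|^p\le C(J_0)\Big(\iint_{\mathcal C}j(u)\Big)^{p/(2\kappa)}.
\end{equation}
Summing over a tiling by cells shows that $\iint|u|^p$ is bounded in terms of $J_0$.

\begin{lemma}\label{var1}
We have $0<\V<\infty$, and $J(u)\ge\V(\iint|u|^p)^\gamma$ for every $u$ on $\R\times\R^d$.
\end{lemma}

\begin{proof}
Finiteness is clear. Positivity follows by scaling to $J(u)=1$ and summing \eqref{cell}. The inequality holds on $C_c^\infty$ by \eqref{scale}. It extends to all compactly supported $u$ by mollification and the embedding above; here we use $\kappa\int u^{\kappa-1}|\nabla u|^2=-\int u^\kappa\Delta u$.

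Now let $J(u)<\infty$. Take a smooth cutoff $0\le\chi\le1$ that equals $1$ near the origin and is supported in $[-1,1]^{1+d}$. Put $\chi_R(s,z)=\chi(s/R^2,z/R)$. With norms taken in $L^2([-R^2,R^2]\times[-R,R]^d)$, H\"older's inequality gives
\[
R^{-4}\|u\|^2\le CR^{-4+(d+2)(1-1/\kappa)}J(u)^{1/\kappa}\to0.
\]
Interpolation and the Cauchy--Schwarz inequality then give
\[
R^{-2}\|\nabla u\|^2\le C\big(R^{-2}\|u\|\,\|\nabla^2u\|+R^{-4}\|u\|^2\big)\to0,\qquad
R^{-2}\|u^{(\kappa+1)/2}\|^2\le R^{-2}\|u\|\,\|u^\kappa\|\to0.
\]
These three quantities control all terms in which a derivative falls on $\chi_R$. Hence $\limsup_RJ(\chi_Ru)\le J(u)$, and Fatou's lemma completes the proof.
\end{proof}

The next lemma is a concentration-compactness argument in the sense of Lions \cite{Li}.

\begin{lemma}\label{var2}
Let $0<\rho\le1$ and $0<\V'<\V\rho^{\gamma-1}$. There are $R$ and $y_0$, independent of $L$, with the following property. Let $u$ be defined on $\R\times\T$, with $y=\iint|u|^p\in[y_0,\infty)$. Suppose that $\iint_\B|u|^p\le\rho y$ for every box with duration at most $Ry^{-\beta}$ and sides at most $Ry^{-\beta/2}$. Then $J(u)>\V'y^\gamma$.

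In particular, taking $\rho=1$, for each $\V'\in(0,\V)$ there is $y_0$ such that every $u$ on $\R\times\T$ satisfies
\begin{equation}\label{sharpineq}
\iint|u|^p\le\max\big\{y_0,\ (J(u)/\V')^{1/\gamma}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the claim fails for $R=y_0=n$, for every $n$. By \eqref{scale}, we obtain functions $u_n$ on tori whose sides tend to infinity, with $\iint|u_n|^p=1$ and $J(u_n)\le\V'$. Moreover, $\iint_\B|u_n|^p\le\rho$ whenever all sides of $\B$ are at most $n$.

Fix $\delta>0$, tile the domain by cells, and call a cell heavy if the integral of $j(u_n)$ over it exceeds $\delta$. There are at most $4\V'/\delta$ heavy cells. By \eqref{cell}, the other cells contribute at most $C\delta^{p/(2\kappa)-1}$ to $\iint|u_n|^p$. Along a subsequence, the heavy cells form a fixed number of clusters with bounded diameters and diverging mutual distances.

Translate the $i$-th cluster to the origin. Along a further subsequence, the translates of $u_n$ converge to a function $u^i$ on $\R\times\R^d$. The convergence is strong in every $L^r_{\rm loc}$, $r<\infty$, and the derivatives that occur in $j$ converge weakly in $L^2_{\rm loc}$. Each term of $j$ is the square of an expression that converges in the sense of distributions. By lower semicontinuity and the separation of the clusters, $\sum_iJ(u^i)\le\V'$.

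The masses $y_i=\iint|u^i|^p$ satisfy $y_i\le\rho$ and $\sum_iy_i\ge1-C\delta^{p/(2\kappa)-1}$. By Lemma~\ref{var1},
\[
\V'\ge\V\sum_iy_i^\gamma\ge\V\rho^{\gamma-1}\big(1-C\delta^{p/(2\kappa)-1}\big).
\]
For small $\delta$ this is a contradiction.
\end{proof}

\section{Proofs of Lemmas~\ref{key} and~\ref{bulk}}\label{sec4}

We work with \eqref{reg} and let $N\to\infty$ at the end. For fixed $N$, all fields are smooth in space, and the equations can be solved pathwise.

\subsection{The Shifted Equation}

Let $\Lambda_0=[0,1+t]\times\T$. For $h\in L^2(\R\times\T)$, let $X_N^h$ solve \eqref{reg} with $\xi+h$ in place of $\xi$. The field $Z_N$ always refers to the unshifted noise. Let $u$ solve
\begin{equation}\label{skeleton}
\partial_su-\Delta u+\lambda u^\kappa=\sqrt2\,\mathbf 1_{\Lambda_0}\Pi_Nh,\qquad u=0\text{ for }s\le0,
\end{equation}
and put $\cI=\frac12\|h\|_2^2$. Integrating \eqref{energy} in time gives
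\begin{equation}\label{JI}
J(u)\le\cI.
\end{equation}
Write $X_N^h=Z_N+v$ and $v=u+w$. By \eqref{binom}, on $\Lambda_0$,
\begin{align}
\partial_sw&=\Delta w-\lambda\big((u+w)^\kappa-u^\kappa\big)+\sum_{k<\kappa}Y_kv^k,\label{weq}\\
f_N(X_N^h)&=v^p+\sum_{k<p}W_kv^k.\label{feq}
\end{align}
Here $Y_k$ and $W_k$ are linear combinations of $1,Z_N^{:1:},\dots,Z_N^{:p:}$ with bounded coefficients that do not depend on $N$.

Tile $\T$ by unit cubes $Q$. With $\alpha=1/(4p^2)$, define the local norm
\[
[Y]_Q\triangleq\sum_{i\ge0}2^{-\alpha i}\max_{Q'}\Big|\frac1{|Q'|}\int_{Q'}Y\Big|,
\]
where the maximum is over the dyadic subcubes of $Q$ with side $2^{-i}$. We regard quantities indexed by $Q$ as functions on $\T$ that are constant on each cube. Put
\[
\nu\triangleq1+\sum_{k=1}^p[Z_N^{:k:}]_Q,\qquad\cN\triangleq\iint_{\Lambda_0}\nu^{8p},\qquad\M\triangleq\cN+\cI^{1/\gamma}.
\]
Then $\cN\ge|\Lambda_0|$, and $\E\cN\le C|\Lambda|$ by Lemma~\ref{moments}. By \eqref{sharpineq}, \eqref{JI} and the inequality $\int|\nabla u|^2\le\int(|\nabla^2u|^2+u^2)$,
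\begin{equation}\label{ubound}
\iint_{\Lambda_0}\big(|u|^p+|\nabla u|^2\big)\le C\M,\qquad\iint u^{2\kappa}\le C\cI.
\end{equation}

We estimate products with rough terms as follows. For a vector $\mathbf w$ of at most three functions, put $e=1+\int_Q(|\mathbf w|^p+|\nabla\mathbf w|^2)$. Let $\Xi$ be a $C^1$ function with $|\Xi|+|\nabla\Xi|\le C(1+|\cdot|)^{p-1/2}$. Lemma~\ref{pair} shows that, for every product of arcs $B$,
\begin{equation}\label{pairing}
\Big|\int_{Q\cap B}Y\,\Xi(\mathbf w)\Big|\le C[Y]_Q\,\|\Xi(\mathbf w)\|_{L^1(Q)}^{1-\alpha}\,e^{1/(4p)}\le C[Y]_Q\,e^{1-1/(4p)}.
\end{equation}

\subsection{A Pathwise Comparison}

For a box $\B$, let $\B^*$ have the same time interval, with the spatial part enlarged to the union of the unit cubes that it meets.

\begin{lemma}\label{path}
Let $\eta=1/(p(2p+1))$. For every realization of $Z_N$, every $h$ and every box $\B\subset\Lambda$,
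\begin{gather}
\iint_\Lambda\big(|\nabla w|^2+|w|^{p+1/2}\big)\le C\M,\label{wbound}\\
\Big|\iint_\B\big(f_N(X_N^h)-u^p\big)\Big|\le C|\B^*|^\eta\M^{1-\eta}.\label{compare}
\end{gather}
\end{lemma}

\begin{proof}
Let $q=p+\frac32-\kappa$, so that $2<q<p-\frac12$. We test \eqref{weq} with $\psi'(w)$, where $\psi(w)=w^2/2+|w|^q/q$. We have $\psi''\ge1$ and, since $\kappa$ is odd,
\[
\psi'(w)\big((u+w)^\kappa-u^\kappa\big)\ge2^{1-\kappa}|w|^{q+\kappa-1}=2^{1-\kappa}|w|^{p+1/2}.
\]
For $k<\kappa$, the function $\psi'(w)(u+w)^k$ has growth of order at most $q+\kappa-2=p-\frac12$. So \eqref{pairing} applies with $\mathbf w=(u,w)$. For any $\delta>0$, Young's inequality gives
\[
\frac{\mathrm d}{\mathrm ds}\int\psi(w)+c\int\big(|\nabla w|^2+|w|^{p+1/2}\big)\le C\int\nu\,e^{1-1/(4p)}\le\delta\int e+C_\delta\int\nu^{4p}.
\]
Choosing $\delta$ small, we absorb the terms of $e$ that contain $w$ and obtain
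\begin{equation}\label{diffineq}
\frac{\mathrm d}{\mathrm ds}\int\psi(w)+c\int\big(|\nabla w|^2+|w|^{p+1/2}\big)\le C\int\big(\nu^{4p}+|u|^p+|\nabla u|^2\big).
\end{equation}
To remove the initial condition, multiply by $\zeta(s)=\min\{s,1\}^{p+1/2}$. For $s<1$,
\[
\zeta'(s)\psi(w)\le C\big(1+(s|w|)^q\big)\le\tfrac c2\,\zeta(s)|w|^{p+1/2}+C.
\]
Integrating \eqref{diffineq} against $\zeta$ and using \eqref{ubound} proves \eqref{wbound}. In particular, $\iint_\Lambda e\le C\M$.

By \eqref{pairing} and H\"older's inequality, the sum in \eqref{feq} has an integral over $\B$ bounded in absolute value by
\[
C\iint_{\B^*}\nu\,e^{1-1/(4p)}\le C|\B^*|^{1/(8p)}\M^{1-1/(8p)}.
\]
This is at most $C|\B^*|^\eta\M^{1-\eta}$, because $\eta\le1/(8p)$ and $|\B^*|\le\M$. Finally, $\eta=1/p-1/(p+\frac12)$, so \eqref{wbound} gives
\[
\iint_\B|v^p-u^p|\le C\|w\|_{L^p(\B)}\M^{1-1/p}\le C|\B|^\eta\M^{1-\eta}.\qedhere
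\]
\end{proof}

\subsection{Separating a Bounded Observable}

When $\M$ is of order $|\Lambda|$, so is the error in \eqref{compare} for $\B=\Lambda$. We now identify this error.

\begin{lemma}\label{trunc}
For each $\eps>0$ there are $n$ and $G$ of the type described in Lemma~\ref{bulk}, and a constant $C_\eps$, with the following property. For $N\ge2n$ there is a random variable $\cN'\ge\cN$, depending only on $Z_N$, such that for all $h$,
\begin{equation}\label{split}
\Big|\iint_\Lambda\big(f_N(X_N^h)-G(\Pi_nX_N^h)-u^p\big)\Big|\le\eps\big(\cN'+\cI^{1/\gamma}\big)+C_\eps\cI.
\end{equation}
Moreover, $\E\cN'\le C|\Lambda|$ with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
For $N\ge2n$ we have $\Pi_nZ_N=Z_n$. Let $\nu_n=\sum_{k\le p}[Z_N^{:k:}-Z_n^{:k:}]_Q$. By Lemma~\ref{moments}, $\E\nu_n^{8p}\le\eps_n^{8p}$ for some positive numbers $\eps_n\to0$. Define
\[
\cN'=\cN+\iint_\Lambda\Big((\nu_n/\eps_n)^{8p}+\big(Z_n^2/(1+c_n)\big)^p\Big),\qquad\M'=\cN'+\cI^{1/\gamma}.
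\]
Then $\E\cN'\le C|\Lambda|$ uniformly in $n$.

Let $\tilde w=\Pi_nw$. It also satisfies \eqref{wbound}, and $\iint_\Lambda|w-\tilde w|^2\le Cn^{-2}\M$. We use \eqref{pairing} with $\mathbf w=(u,w,\tilde w)$, for which $\iint_\Lambda e\le C\M$. Let $\tilde W_k$ be $W_k$ with $Z_n$ in place of $Z_N$. By \eqref{feq},
\begin{equation}\label{three}
f_N(X_N^h)-u^p-f_n(Z_n+\tilde w)=(v^p-u^p-\tilde w^p)+\sum_{k<p}W_k(v^k-\tilde w^k)+\sum_{k<p}(W_k-\tilde W_k)\tilde w^k.
\end{equation}

Consider the following functions of $(u,w,\tilde w)\in\R^3$, with $v=u+w$:
\[
H=|v^p-u^p-\tilde w^p|+\sum_{k<p}|v^k-\tilde w^k|^{2p/(2p-1)},\qquad\Theta=1+|u|^p+|w|^{p+1/2}+|\tilde w|^{p+1/2}.
\]
The function $H$ is continuous, is $o(\Theta)$ at infinity, and vanishes when $u=0$ and $w=\tilde w$. By compactness, $H\le\delta\Theta+C_\delta(u^{2\kappa}+|w-\tilde w|^2)$ for every $\delta>0$. Hence
\begin{equation}\label{Hbound}
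\iint_\Lambda H\le C\delta\M+C_\delta\big(\cI+n^{-2}\M\big).
\end{equation}

The first term on the right of \eqref{three} is bounded by $H$. For the second, put $a=(1-\alpha)(1-\frac1{2p})$, so that $1/(1-a)\le2p$. By the first inequality in \eqref{pairing}, followed by the inequalities of H\"older and Young, its integral over $Q$ is bounded in absolute value by
\[
C\nu\,e^{1/(4p)}\Big(\int_QH\Big)^a\le\eps\,\nu^{2p}e^{1/2}+C_\eps\int_QH\le\eps(\nu^{4p}+e)+C_\eps\int_QH.
\]
The third term contributes at most $C\iint_\Lambda\nu_ne^{1-1/(4p)}\le C\eps_n\M'$. Choosing first $\delta$ small in \eqref{Hbound}, and then $n$ large, we bound the absolute value of the integral of \eqref{three} by $C\eps\M'+C_\eps\cI$.

Now $n$ is fixed, and $\sup_Lc_n<\infty$. Take a smooth function $\tau$ with $|\tau(a)|\le|a|$, which is the identity on $[-K,K]$ and is locally constant outside $[-2K,2K]$. Then $G=\tau\circ f_n$ is bounded and Lipschitz, uniformly in $L$. Since $f_n$ has degree $p$, we have $|f_n(a)-G(a)|\le\delta_K|a|^{p+1/2}$ for large $K$, where $\delta_K\to0$. Thus, for large $K$,
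\[
\iint_\Lambda|(f_n-G)(Z_n+\tilde w)|\le\eps\M'.
\]
Finally, $\Pi_nX_N^h=Z_n+\tilde w+\Pi_nu$. The second bound in \eqref{ubound} gives
\[
\iint_\Lambda|G(\Pi_nX_N^h)-G(Z_n+\tilde w)|\le C\|G'\|_\infty\iint_\Lambda|u|\le\eps|\Lambda|+C_\eps\cI.
\]
Adding these estimates and renaming $\eps$ proves \eqref{split}.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

Fix $K$, independent of all parameters, so that $\Omega_K=\{\cN\le K|\Lambda|\}$ has probability at least $3/4$.

\emph{Upper bound.} Suppose that $\Omega_K$ holds and $\cI\le(\V-\eps)y^\gamma$. By \eqref{sharpineq} with $\V'=\V-\eps/2$, we have $\iint|u|^p\le(1-2\delta)y$ for large $y$, where $\delta>0$ depends on $\eps$. The error in \eqref{compare} is at most $C|\Lambda|^\eta(|\Lambda|+y)^{1-\eta}$. This is below $\delta y$ when $y\ge C_\eps|\Lambda|$. By Result~\ref{resG}~$i$),
\[
\P_\phi\Big(\sup_{\B\subset\Lambda}\Big|\iint_\B f_N(X_N)\Big|>(1-\delta)y\Big)\le e^{-(\V-\eps)y^\gamma}.
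\]
Part $i$) follows by letting $N\to\infty$ and using Result~\ref{resSPDE}~$i$).

\emph{Lower bound.} Fix a small $\delta>0$. For large $y$, we rescale and translate a near-minimizer in \eqref{defV} to obtain a smooth function $u_0$, supported in $(1,2)\times(0,1)^d$, with
\[
\iint|u_0|^p=(1+3\delta)y,\qquad J(u_0)\le(\V+\delta)\big((1+3\delta)y\big)^\gamma.
\]
Take
\begin{equation}\label{control}
h=2^{-1/2}\,\big|\partial_su_0-\Delta u_0+\lambda u_0^\kappa\big|,
\end{equation}
so that $\cI=J(u_0)$. Both $u_0$ and $-u_0$ are subsolutions of \eqref{skeleton} with $\Pi_N$ omitted. By the comparison principle, the solution of that equation is at least $|u_0|$. Since $\Pi_Nh\to h$ uniformly, the same principle shows that the solutions of \eqref{skeleton} converge to it uniformly on $\Lambda$. Thus $\iint_\Lambda u^p\ge(1+2\delta)y$ for large $N$.

By \eqref{compare}, on $\Omega_K$ we have $\iint_\Lambda f_N(X_N^h)\ge(1+\delta)y$, provided that $y\ge C_\delta|\Lambda|$. The event $E$ is invariant under the shift by $h$, which vanishes before time $1$. Also $\P_\phi(E\cap\Omega_K)\ge1/2$. By Result~\ref{resG}~$ii$),
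\[
\P_\phi\Big(E\cap\Big\{\iint_\Lambda f_N(X_N)\ge(1+\delta)y\Big\}\Big)\ge\tfrac14e^{-\cI-2\sqrt{2\cI}}\ge e^{-(\V+\eps)y^\gamma}
\]
for small $\delta$ and large $y$. Letting $N\to\infty$ proves part $ii$).\qed

\subsection{Proof of Lemma~\ref{bulk}}

Take $n$ and $G$ from Lemma~\ref{trunc}. Part $i$) follows from \eqref{split} with $h=0$ and Fatou's lemma.

Let $\cR^h=|\Lambda|^{-1}\iint_\Lambda(f_N(X_N^h)-G(\Pi_nX_N^h))$. Choose $K$, independent of $\eps$, so that $\Omega_K'=\{\cN'\le K|\Lambda|\}$ has probability at least $3/4$. Fix $A,\delta>0$. Since $\gamma<1$, \eqref{split} shows that for all small $\eps$, and then all large $|\Lambda|$,
\begin{equation}\label{approx}
\Big|\cR^h-\frac1{|\Lambda|}\iint_\Lambda u^p\Big|\le\delta\qquad\text{on }\Omega_K',\text{ whenever }\cI\le A|\Lambda|^\gamma.
\end{equation}
Each bound below is uniform in $\phi$ and passes to the limit $N\to\infty$ as in the previous proof.

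\emph{Proof of $ii$).} If $\cI\le\V((b-3\delta)|\Lambda|)^\gamma$, then \eqref{sharpineq} gives $\iint|u|^p\le(b-2\delta)|\Lambda|$ for large $|\Lambda|$. Hence $\cR^h\le b-\delta$ on $\Omega_K'$, and Result~\ref{resG}~$i$) gives $\overline{\mathrm r}(\cR_\eps\ge b)\le-\V(b-3\delta)^\gamma$.

For the lower bound, take the control \eqref{control} with $y=(b+2\delta)|\Lambda|$. Then $\cR^h\ge b+\delta$ on $\Omega_K'$ for large $N$. Result~\ref{resG}~$ii$) gives
\[
\underline{\mathrm r}(\cR_\eps\ge b)\ge-(\V+\delta)(1+3\delta)^\gamma(b+2\delta)^\gamma.
\]
Now let $\delta\downarrow0$ in both bounds.

If $p$ is even, then $u^p\ge0$. Taking $\delta=b/2$ in \eqref{approx} and using Result~\ref{resG}~$i$), we get $\overline{\mathrm r}(\cR_\eps\le-b)\le-A$ for every $A$.

\emph{Proof of $iii$).} Fix $\rho\in(b'/b,1)$ and $\V'\in(\V,\V\rho^{\gamma-1})$. Choose $\delta\in(0,b/3)$ so small that
\[
\V(b+\delta)^\gamma\le\V'(b-3\delta)^\gamma,\qquad b-3\delta-(1-\rho)(b+2\delta)\ge b'+2\delta.
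\]
Suppose that $\Omega_K'$ holds, $\cI\le\V((b+\delta)|\Lambda|)^\gamma$ and $\cR^h\ge b-2\delta$. Put $y=\iint_{\R\times\T}|u|^p$. By \eqref{approx} and \eqref{sharpineq},
\[
(b-3\delta)|\Lambda|\le\iint_\Lambda u^p\le y\le(b+2\delta)|\Lambda|.
\]
Hence $J(u)\le\V'y^\gamma$. Lemma~\ref{var2} provides a box outside which $|u|^p$ has integral at most $(1-\rho)y$. Its intersection $\B$ with $\Lambda$ is admissible in the definition of $\mathcal W_R$, for an $R$ that does not depend on $\eps$ or $\Lambda$. Moreover,
\[
\iint_\B u^p\ge\iint_\Lambda u^p-(1-\rho)y\ge(b'+2\delta)|\Lambda|.
\]
For large $|\Lambda|$ we have $|\B^*|\le2^d$, so the error in \eqref{compare} is $O(|\Lambda|^{1-\eta})$. Thus $\iint_\B f_N(X_N^h)\ge(b'+\delta)|\Lambda|$. By Result~\ref{resG}~$i$),
\[
\overline{\mathrm r}\big(\cR_\eps\ge b-\delta,\ \mathcal W_R\le b'\big)\le-\V(b+\delta)^\gamma,
\]
which completes the proof.\qed

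\section{Proofs of Lemmas~\ref{mix} and~\ref{mart}}\label{sec5}

Uniform ergodicity is known for $d=1$ \cite{GM}, and for $d=2$ with $\kappa=3$ \cite{TW}. We give a short argument for all $\kappa$. As in \cite{HM}, it combines the strong Feller property with the full support of $\mu$.

\begin{proof}[Proof of Lemma~\ref{mix}]
Let $(P_s)$ be the transition semigroup. We use Result~\ref{resSPDE}. If $\mu(A)=0$, then the continuous function $P_1\mathbf 1_A$ vanishes on a dense set, hence everywhere. So $P_1(\phi,\cdot)$ has a density $g_\phi$ with respect to $\mu$.

If $A$ is invariant, then $P_1\mathbf 1_A$ is continuous with values in $\{0,1\}$, and it is constant because $\mathcal X$ is connected. Thus $\mu$ is ergodic. By reversibility and the spectral theorem, $P_sg\to\mu(g)$ in $L^2(\mu)$ for $g\in L^2(\mu)$, and then in $L^1(\mu)$ for $g\in L^1(\mu)$. The density of $P_{1+s}(\phi,\cdot)$ is $P_sg_\phi$. Therefore $\|P_s(\phi,\cdot)-\mu\|_{\rm TV}$ decreases to zero for each $\phi$.

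For $s\ge2$ this distance is continuous in $\phi$, since a product of two strong Feller kernels is continuous in total variation. By Dini's theorem, the convergence is uniform on compact sets. By tightness of the family $P_1(\phi,\cdot)$, it is uniform on $\mathcal X$. Submultiplicativity makes it exponential.

By Lemma~\ref{key}~$i$) and the Markov property, all moments of $S(r,s)$ are bounded uniformly in $\phi$ and $1\le r\le s\le r+1$. For such $r$ and $s$, we have $\E_\phi S(r,s)=P_{r-1}g(\phi)$, where $g(\phi)=\E_\phi S(1,1+s-r)$ is bounded and $\mu(g)=0$. Summing over unit intervals completes the proof of $i$).

For $ii$), let $S_k=S(k,k+1)$. By $i$), the moment bounds and the Markov property, for $1\le i\le k$,
\[
|\E_\phi S_iS_k|\le Ce^{-c(k-i)},\qquad|\E_\phi S_iS_k-\E_\mu S_iS_k|\le Ce^{-ci}.
\]
This gives the uniform convergence of $t^{-1}\E_\phi S(1,t)^2$ to a finite limit $\sigma^2$. Let $g$ be the function $\int_\T\wick{f(\phi)}$ minus its mean. It is a nonzero element of $L^2(\mu)$, so reversibility gives
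\[
\sigma^2=2\int_0^\infty\|P_{s/2}g\|_{L^2(\mu)}^2\,\mathrm ds>0.
\]
Under $\P_\mu$, the sequence $(S_k)$ is stationary, square integrable and uniformly mixing at an exponential rate. Hence it satisfies the central limit theorem \cite{Ib}. Under $\P_\phi$, the first $t^{1/4}$ units of time contribute $O(t^{1/4})$ in $L^2$, and the law of the remaining path is within $o(1)$ of the stationary law in total variation. So the central limit theorem holds uniformly in $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mart}]
Denote the minimum in the statement by $\Psi_1$. Fix a small $\eps>0$, and define $\tau$ and $\theta_n$ by
\[
\tau^\gamma=\frac{2\log n}{\eps\V_1},\qquad\theta_n=\frac{\log(1+\eps)}\tau.
\]
Write $\sum_kM_k=S'+S''$, where $S''\ge0$ is the sum of the terms larger than $\tau$. For $0\le\theta\le\theta_n$, put
\[
T_k=\theta M_k\mathbf 1\{M_k\le\tau\}+(1-\eps)\V_1M_k^\gamma\mathbf 1\{M_k>\tau\}.
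\]
The conditional mean of $M_k\mathbf 1\{M_k\le\tau\}$ is nonpositive, and $e^a\le1+a+\frac12a^2e^{\max\{a,0\}}$. Together with the tail assumption, this bounds the conditional mean of $e^{T_k}$ by
\[
1+\tfrac12(1+\eps)\theta^2\varsigma^2+C_\eps e^{-\eps\V_1\tau^\gamma/2}=1+\tfrac12(1+\eps)\theta^2\varsigma^2+C_\eps/n.
\]
By subadditivity, $\sum_kT_k\ge\theta S'+(1-\eps)\V_1(S'')^\gamma$. For $a,y\ge0$, choose $\theta=\min\{a/((1+\eps)\varsigma^2n),\theta_n\}$. Markov's inequality gives
\begin{equation}\label{joint}
\P(S'\ge a,\ S''\ge y)\le C_\eps\exp\Big(-\min\Big\{\frac{a^2}{2(1+\eps)\varsigma^2n},\frac{\theta_na}2\Big\}-(1-\eps)\V_1y^\gamma\Big).
\end{equation}

Suppose that $S'+S''\ge x$. Then either $S''\ge(1-2\eps)x$, or there is a multiple $y$ of $\eps x$ in $[0,(1-2\eps)x]$ such that $S''\ge y$ and $S'\ge a$, where $a=(1-\eps)x-y\ge\eps x$.

Taking $\theta=0$ above bounds the probability of the first case by $C_\eps\exp(-(1-C\eps)\V_1x^\gamma)$. In the second case, $\theta_na/2\ge\V_1x^\gamma\ge\Psi_1$ for large $n$, because $x\ge\sqrt n$. So \eqref{joint} is at most $C_\eps\exp(-(1-C\eps)\Psi_1)$. There are at most $1/\eps$ values of $y$, and $\Psi_1\to\infty$. The lemma follows.
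\end{proof}

\begin{remark}\label{sharp}
For fixed $L$, sub-linear speeds do not occur when $\deg f\le2\kappa$. Indeed, the proof of Lemma~\ref{path} applies with $p=2\kappa$, $\gamma=1$ and any coefficient of $v^p$, since $\iint u^{2\kappa}\le C\cI$. Result~\ref{resG}~$i$) then gives exponential tails in each bounded window, uniformly in $\phi$. The differences $M_k$ constructed after \eqref{pigeon} therefore have uniformly bounded conditional exponential moments. It follows that $\P_\phi(|S(1,1+t)|\ge bt)\le C_be^{-c_bt}$ for every $b>0$.
\end{remark}

\appendix

\section{Useful Known Results}

For $d=2$, parts $i$) and $ii$) below come from the solution theory of \cite{DPD,MW}, in the form given for general odd $\kappa$ in \cite[Sections~2--5]{TW}. Part $iii$) is in \cite[Section~3]{RZZ}. The normalizations of the torus and the noise used there play no role. For $d=1$ the statements are classical; see \cite{Ce,DZ,GM}.

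\begin{result}\label{resSPDE}
Fix $L$.
\begin{itemize}
\item[$i$)] For each $\phi\in\mathcal X$, equation \eqref{spde} has a unique global solution in the sense of Da Prato and Debussche. In probability and locally uniformly at positive times, $Z_N^{:k:}$ converges in every H\"older--Besov space of negative order, and $X_N-Z_N$ converges to $X-Z$ in a H\"older space of positive order.

Consequently, by \eqref{binom}, $f_N(X_N)$ and $f_N(\Pi_NX)$ have a common limit $\wick{f(X)}$ in the spaces of negative order. Indicators of products of arcs are bounded in $B^{1/2}_{1,1}$, so the integrals over boxes $\B\subset\Lambda$ converge uniformly in $\B$.
\item[$ii$)] The process $X(r+\cdot)$ is the solution started from $X(r)$ and driven by the noise after time $r$. The kernel $P_1$ is strong Feller, and the family $\{P_1(\phi,\cdot):\phi\in\mathcal X\}$ is tight.
\item[$iii$)] Let $\mu_0$ be the centered Gaussian measure with covariance $(1-\Delta)^{-1}$. The process is reversible with respect to $\mu(\mathrm d\phi)\propto\exp(-\int_\T\wick{U(\phi)})\,\mu_0(\mathrm d\phi)$. Its Dirichlet form is the closure of $g\mapsto\mu(\|\nabla g\|_{L^2(\T)}^2)$ on smooth cylinder functions. The density $\mathrm d\mu/\mathrm d\mu_0$ is positive and has all moments. In particular, $\mu$ has full support, and $\int_\T\wick{f(\phi)}$ is a nonconstant element of $L^2(\mu)$.
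\end{itemize}
\end{result}

\begin{result}[\cite{Bo,Le}]\label{resG}
Let $\P$ be a centered Gaussian measure with Cameron--Martin norm $\|\cdot\|$; for white noise this is the $L^2$ norm. Let $E$ and $E'$ be measurable, with $\P(E)\ge1/2$.
\begin{itemize}
\item[$i$)] If $E+h\subset E'$ for all $h$ with $\frac12\|h\|^2\le a$, then $\P(E')\ge1-e^{-a}$.
\item[$ii$)] If $E+h\subset E'$ for one $h$, then $\P(E')\ge\frac14\exp(-\frac12\|h\|^2-2\|h\|)$.
\end{itemize}
The first statement follows from the Gaussian isoperimetric inequality. The second follows from the Cameron--Martin formula and Chebyshev's inequality.
\end{result}

\begin{result}[\cite{Wu}]\label{resFK}
Let $X$ be a Markov process that is reversible with respect to $\mu$, with Dirichlet form $\mathcal E$. For bounded measurable $W$,
\[
\log\E_\mu\exp\Big(\int_0^tW(X(s))\,\mathrm ds\Big)\le t\,\sup\big\{\mu(Wg^2)-\mathcal E(g,g):\ \mu(g^2)=1\big\}.
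\]
\end{result}

\section{Bounds on Local Norms}

The following are versions of standard Besov estimates; compare \cite{DPD,MW}. We include proofs because we need uniformity in $L$.

\begin{lemma}\label{pair}
Inequality \eqref{pairing} holds for continuous $Y$ and $\mathbf w\in H^1(Q)$.
\end{lemma}

\begin{proof}
Let $g=\mathbf 1_B\,\Xi(\mathbf w)$, and let $g_i$ be its average over dyadic cubes of side $2^{-i}$, with $g_{-1}=0$. By the trace inequality on coordinate hyperplanes, the total variation of $g$ on $Q$ is at most $C\|\Xi(\mathbf w)\|_{W^{1,1}(Q)}$. Poincar\'e's inequality then gives
\[
\|g_i-g_{i-1}\|_1\le C\min\big\{\|\Xi(\mathbf w)\|_1,\ 2^{-i}\|\Xi(\mathbf w)\|_{W^{1,1}}\big\}\le C2^{-\alpha i}\|\Xi(\mathbf w)\|_1^{1-\alpha}\|\Xi(\mathbf w)\|_{W^{1,1}}^\alpha.
\]
Since $g_i-g_{i-1}$ is constant on dyadic cubes of side $2^{-i}$, summation over $i$ yields
\[
\Big|\int_QYg\Big|\le C[Y]_Q\,\|\Xi(\mathbf w)\|_1^{1-\alpha}\|\Xi(\mathbf w)\|_{W^{1,1}}^\alpha.
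\]
H\"older's inequality gives $\|\Xi(\mathbf w)\|_1\le Ce^{1-1/(2p)}$. The embedding $H^1(Q)\subset L^{2p}(Q)$ gives
\[
\|\Xi(\mathbf w)\|_{W^{1,1}}\le C\big\|1+|\mathbf w|\big\|_{2p}^p\,(1+\|\nabla\mathbf w\|_2)\le Ce^p.
\]
Since $\alpha p=1/(4p)$ and $e\ge1$, both inequalities in \eqref{pairing} follow.
\end{proof}

\begin{lemma}\label{moments}
Let $1\le k\le p$. At each fixed time, $\E[Z_N^{:k:}]_Q^{8p}$ is bounded uniformly in $N$ and $L$. Moreover, $\E[Z_N^{:k:}-Z_n^{:k:}]_Q^{8p}\to0$ as $n\to\infty$, uniformly in $N\ge n$ and $L$.
\end{lemma}

\begin{proof}
Fix $r>2d/\alpha$; then $r\ge8p$. Let $Y$ be either of the two fields, with covariance function $\mathcal K$. For a cube $Q'$ of side $2^{-i}$, H\"older's inequality bounds the variance of $|Q'|^{-1}\int_{Q'}Y$ by $2^{id/r}\|\mathcal K\|_{L^r(\T)}$. There are $2^{id}$ such cubes, and $Y$ lies in the $k$-th Wiener chaos. Hypercontractivity gives
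\[
\big(\E[Y]_Q^r\big)^{1/r}\le C\sum_i2^{-\alpha i}\,2^{id/r}\,2^{id/(2r)}\|\mathcal K\|_r^{1/2}\le C\|\mathcal K\|_r^{1/2}.
\]
Let $\mathcal G$ be the Green function of $1-\Delta$ on $\T$, and put $\mathcal G_{n,N}=\Pi_n\Pi_N\mathcal G$. Then $\mathcal K$ is $k!\,\mathcal G_{N,N}^k$ in the first case and $k!\,(\mathcal G_{N,N}^k-2\mathcal G_{n,N}^k+\mathcal G_{n,n}^k)$ in the second. Let $a>1$ be the exponent conjugate to $kr$. For $N\ge n$, the Hausdorff--Young inequality gives
\[
\|\mathcal G-\mathcal G_{n,N}\|_{kr}^a\le L^{-d}\sum_{\omega\in(2\pi/L)\mathbb Z^d,\ |\omega|>n}(1+|\omega|^2)^{-a}.
\]
Since $2a>d$, this tends to zero uniformly in $L\ge1$. The unrestricted sum bounds $\|\mathcal G_{n,N}\|_{kr}^a$ uniformly. Both claims now follow from H\"older's inequality.
\end{proof}

\end{document}
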